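\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ko}{{\mathcal O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Rr}{{\rm RR}}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[]{Hyperk\"ahler manifolds with two Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
On a hyperk\"ahler manifold of dimension $2n$ with two Lagrangian fibrations, the direct image of the hyperplane bundle of one fibration under the other is a sum of line bundles on $\PP^n$. For $n\geq3$ it follows that two Lagrangian tori with intersection number strictly between $0$ and $2(n+1)!$ force the Riemann--Roch polynomial of a generalized Kummer variety.
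\end{abstract}

\maketitle

Let $X$ be a compact, irreducible symplectic K\"ahler manifold of dimension $2n$, for short a hyperk\"ahler manifold, and let $q$ be its primitive integral Beauville--Bogomolov form. For projective $X$, the normal base of a Lagrangian fibration was identified with $\PP^n$ by Hwang \cite{Hwang} if it is smooth, and by Huybrechts and Xu \cite{HX} if $n=2$. The general case is settled in the recent preprints \cite{OA1} and \cite{Liu1,Liu2}. Moreover, every nontrivial nef isotropic line bundle defines such a fibration \cite{EM,OA2}. What remains of Sawon's programme \cite{Sawon} is to recover $X$ from the geometry over $\PP^n$.

This note uses a property that is particular to projective space, Horrocks' splitting criterion, to extract information about $X$ from a pair of Lagrangian fibrations. Every deformation class with $b_2\geq5$ contains manifolds with such a pair, see Proposition \ref{prop:exist}. We first state the main application, which assumes nothing about the Betti numbers of $X$ or about singular fibres.

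\begin{thm}\label{thm:main1}
Let $T,T'\subset X$ be Lagrangian tori in a hyperk\"ahler manifold of dimension $2n\geq6$ with
$$0<(T.T')<2\,(n+1)!.$$
Then $(T.T')=(n+1)!$ and the following holds.
\begin{enumerate}
\item[(i)] The lattice $(H^2(X,\ZZ),q)$ is even and contains a unimodular hyperbolic plane. The Riemann--Roch polynomial is given by
$$\chi(X,L)=(n+1)\binom{\frac12q(L)+n}{n}.$$
\item[(ii)] An abelian group of order $(n+1)^4$ acts faithfully on $X$ and trivially on $H^2(X,\ZZ)$.
\item[(iii)] If a prime $p$ divides $n+1$ exactly once, then $q$ has rank at most six modulo $p$.
\end{enumerate}
For $n=2$, assertions {\rm (i)--(iii)} hold if $(T.T')=6$.
\end{thm}

Generalized Kummer varieties have all three properties, and they realize the value $(n+1)!$. The upper bound in the hypothesis is optimal for $n=3$, see Remark \ref{rem:examples}. The inequality $(T.T')\geq(n+1)!$ by itself is elementary, as a globally generated ample line bundle on $T$ has at least $n+1$ sections. The content of the theorem is the gap above this value and the rigidity at the minimum. Both come from the next result, in which $\Rr_X$ is the polynomial with $\chi(X,L)=\Rr_X(q(L))$, cf.\ \cite{Huy}. We identify line bundles on $X$ with their first Chern classes.

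\begin{thm}\label{thm:main2}
Let $f,f'\colon X\to\PP^n$ be Lagrangian fibrations for which $\ell=f^*\ko(1)$ and $\ell'=f'^*\ko(1)$ are not proportional. Let $M$ be either $\ell'$ or a line bundle of class $\alpha\ell+\beta\ell'$ with rational numbers $0<\alpha<1$ and $\beta>0$. Then
$$Rf_*M\cong\bigoplus_{j=0}^n\ko(-j)^{\oplus h_j},\quad\text{where}\quad
\sum_{j=0}^n h_jt^j=(1-t)^{n+1}\sum_{k\geq0}\Rr_X\bigl(q(M+k\ell)\bigr)\,t^k.$$
For $M=\ell'$ one has $h_0=n+1$.
\end{thm}

To pass from Theorem \ref{thm:main2} to Theorem \ref{thm:main1}, we view the $h_j$ as a probability distribution. The symmetry of $\Rr_X$, which follows from a formula of Nieper-Wi{\ss}kirchen \cite{NW}, says that this distribution has no skew. This is impossible if more than half of its mass, but not all of it, sits at an end point. The proof of Theorem \ref{thm:main2} is modelled on the classical proof that Frobenius direct images of line bundles on $\PP^n$ split. The required vanishing for negative twists is Verbitsky's theorem \cite{Ver}.

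The closest earlier work is that of Debarre, Huybrechts, Macr\`i, and Voisin \cite{DHMV}. They consider the integer $\frac1{n!}\int\ell^nm^n$ for an isotropic class $\ell$ and an arbitrary integral class $m$, and for $n=2$ they determine the Riemann--Roch polynomial when this integer is small. Debarre and Jiang \cite{DJ} pursue the question for sixfolds. Our hypothesis is more restrictive, for both classes are nef and isotropic, but the result holds in all dimensions. In another direction, Fu, Wang, and Zheng \cite{FWZ1,FWZ2} characterize ${\rm K3}^{[n]}$-type by $b_2=23$ for $n=3$ and $n\geq10$.

These results fall short of a classification. In particular, we expect, but do not prove, that the manifolds in Theorem \ref{thm:main1} are deformation equivalent to generalized Kummer varieties.

\section{Split bundles with symmetric Hilbert polynomial}

We call a real polynomial $P$ of degree $n$ \emph{symmetric} if $P(-2c-k)=(-1)^nP(k)$ for some $c\in\RR$. This property is preserved by affine changes of the variable. We recall why Riemann--Roch polynomials have it and then see what it means for a sum of line bundles on $\PP^n$.

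\subsection{}
By the Fujiki relations, $\int_X e^\gamma\,{\rm td}(X)=\Rr_X(q(\gamma))$ for all $\gamma\in H^2(X,\RR)$. The polynomial $\Rr_X$ has degree $n$ and constant term $n+1$. The following fact is known, cf.\ \cite{DJ}.

\begin{lem}\label{lem:sym}
The polynomial $\Rr_X$ is symmetric.
\end{lem}

\begin{proof}
According to \cite{NW}, there are universal constants $b_{2k}$ and a positive multiple $\lambda$ of $q$ such that
$$\Rr_X(q)=\int_X\exp\Bigl(-2\sum_{k\geq1}b_{2k}\,(2k)!\,{\rm ch}_{2k}(X)\,T_{2k}\bigl(\sqrt{\lambda/4+1}\bigr)\Bigr),$$
where the $T_m$ are the Chebyshev polynomials. Put $u=\lambda/2+1$. Then $T_{2k}(\sqrt{\lambda/4+1})=T_k(u)$ and $T_k(-u)=(-1)^kT_k(u)$. Only products ${\rm ch}_{2k_1}\cdots{\rm ch}_{2k_r}$ with $\sum k_i=n$ contribute to the integral. Hence, replacing $u$ by $-u$ multiplies it by $(-1)^n$.
\end{proof}

\subsection{}
The gap in Theorem \ref{thm:main1} has the following source.

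\begin{prop}\label{prop:moment}
Let $E=\bigoplus_{j\geq0}\ko(-j)^{\oplus h_j}$ be a vector bundle on $\PP^n$, $n\geq3$, whose Hilbert polynomial is symmetric. If ${\rm rk}(E)<2h_0$, then $E$ is trivial.
\end{prop}

\begin{proof}
Put $a={\rm rk}(E)$ and let $J$ be a random variable that takes the value $j$ with probability $h_j/a$. Denote its mean by $\mu$ and its central moments by $\mu_r$, so that $\mu_0=1$ and $\mu_1=0$. The polynomial
$$b(y)=\frac1{n!}\prod_{i=1}^n\Bigl(y+i-\frac{n+1}2\Bigr)$$
satisfies $b(-y)=(-1)^nb(y)$. In the variable $y=k+\frac{n+1}2-\mu$, Taylor's formula gives
$$\chi(E(k))=\sum_jh_j\,b\bigl(y-(j-\mu)\bigr)=a\sum_{r=0}^n\frac{(-1)^r\mu_r}{r!}\,b^{(r)}(y).$$
The derivative $b^{(r)}$ has degree $n-r$ and the parity of $n-r$. As $\mu_1=0$, the coefficient of $y^{n-1}$ vanishes, so the centre of symmetry is $y=0$. Then the coefficient of $y^{n-3}$ vanishes as well. It is a nonzero multiple of $\mu_3$, and thus $\mu_3=0$.

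Suppose $E$ is not trivial. Then the event $J>0$ has a probability $s$ with $0<s<1/2$. Let $m_1,m_2,m_3$ be the first three moments of $J$ conditioned on this event. The Cauchy--Schwarz inequality yields $m_1m_3\geq m_2^2$ and $m_2\geq m_1^2$. Therefore,
$$\mu_3=s\,m_3-3s^2m_1m_2+2s^3m_1^3\ \geq\ \frac s{m_1}\,(m_2-s\,m_1^2)\,(m_2-2s\,m_1^2)\ >\ 0,$$
a contradiction.
\end{proof}

\section{Direct images}

In this section we prove Theorem \ref{thm:main2} and show that it applies to every deformation class with $b_2\geq5$. Note that in the situation of the theorem $q(\ell,\ell')>0$ by the Hodge index theorem. Hence $q(\ell+\ell')>0$ and $X$ is projective \cite{Huy}.

\subsection{}
Besides Kawamata--Viehweg vanishing, three results are used.
\begin{enumerate}
\item[(a)] (Matsushita \cite{Mat2,Mat3}) A Lagrangian fibration $f\colon X\to\PP^n$ of a projective hyperk\"ahler manifold is equidimensional, hence flat, and $R^jf_*\ko_X\cong\Omega^j_{\PP^n}$ for all $j$.
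\item[(b)] (Verbitsky \cite{Ver}) If $L$ is a line bundle on $X$ such that $q(L,\,\cdot\,)$ takes both signs on the K\"ahler cone, then $H^i(X,L)=0$ for $i\neq n$.
\item[(c)] (Horrocks \cite{Horrocks}) A vector bundle $E$ on $\PP^n$ with $H^i(\PP^n,E(k))=0$ for all $0<i<n$ and $k\in\ZZ$ is a direct sum of line bundles.
\end{enumerate}

\begin{lem}\label{lem:van}
Let $M$ be as in Theorem \ref{thm:main2}. The cohomology of $M+k\ell$ is concentrated in degree $0$ for $k\geq0$ and in degree $n$ for $k<0$. Furthermore, $h^0(X,\ell')=n+1$.
\end{lem}

\begin{proof}
Write $M+k\ell=(\alpha+k)\ell+\beta\ell'$, with $(\alpha,\beta)=(0,1)$ if $M=\ell'$. For $\alpha+k>0$ this line bundle is nef and has positive square, so it is big and Kawamata--Viehweg vanishing applies.

If $\alpha+k=0$, then $M+k\ell=\ell'$. By (a), $R^jf'_*\ell'\cong\Omega_{\PP^n}^j(1)$, and for $j>0$ these sheaves have no cohomology. Thus $H^*(X,\ell')\cong H^*(\PP^n,\ko(1))$.

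Finally, $\alpha+k<0$ exactly when $k<0$. In this case
$$q(M+k\ell,\ell)=\beta\,q(\ell,\ell')>0\quad\text{and}\quad q(M+k\ell,\ell')=(\alpha+k)\,q(\ell,\ell')<0.$$
Both $\ell$ and $\ell'$ are limits of K\"ahler classes, so (b) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The line bundle $M$ is $f$-nef and $f$-big, and $\omega_X$ is trivial. By relative Kawamata--Viehweg vanishing, $R^if_*M=0$ for $i>0$. Since $f$ is flat, $E=f_*M$ is locally free and compatible with base change. Moreover,
$$H^i(\PP^n,E(k))\cong H^i(X,M+k\ell).$$
By Lemma \ref{lem:van} and (c), the bundle $E$ splits. As $H^0(\PP^n,E(-1))=0$ and $H^n(\PP^n,E)=0$, every summand is of the form $\ko(-j)$ with $0\leq j\leq n$. Computing $\sum_{k\geq0}h^0(E(k))\,t^k$ once from the splitting and once from Lemma \ref{lem:van} gives the formula for the multiplicities. In particular, $h_0=h^0(X,M)$, which is $n+1$ for $M=\ell'$.
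\end{proof}

\begin{remark}
For the known deformation types the answer is explicit. If $X$ is of generalized Kummer type or of type OG6, then $\Rr_X$ is the polynomial in Theorem \ref{thm:main1}, cf.\ \cite{RO}. Put $N=q(M,\ell)$ and $x=q(M)/2$, so that $0\leq x=\alpha N<N$. Let $\varphi\colon\PP^n\to\PP^n$ raise the coordinates to the $N$-th power. Then
$$f_*M\cong\bigl(\varphi_*\ko(x)\bigr)^{\oplus(n+1)},$$
because both sides split and have the same Hilbert function.
\end{remark}

\subsection{}
Pairs of fibrations are obtained by choosing a Picard lattice that contains no wall, a method familiar from the work of Amerik and Verbitsky.

\begin{prop}\label{prop:exist}
Every hyperk\"ahler manifold with $b_2\geq5$ is deformation equivalent to one with two Lagrangian fibrations $f,f'$ such that $(f,f')\colon X\to\PP^n\times\PP^n$ is finite.
\end{prop}

\begin{proof}
By \cite{AV1,AV2}, there is a constant $C$, depending only on the deformation class, such that the K\"ahler cone equals the positive cone whenever ${\rm Pic}(X)$ contains no class $\gamma$ with $-C\leq q(\gamma)<0$.

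By Meyer's theorem, $H^2(X,\ZZ)$ contains a primitive isotropic vector $u$. Pick an odd prime $p>C$ not dividing the discriminant of $q$. Modulo $p$, the quadratic space $u^\perp/u$ has dimension $b_2-2\geq3$ and is therefore isotropic. So there is a $v\in H^2(X,\ZZ)$, independent of $u$ modulo $p$, such that $p$ divides $q(v)$ and $q(u,v)$. After adding a multiple of $p$ to $v$, we may assume $q(u,v)\neq0$. The saturation $\Pi$ of $\ZZ u\oplus\ZZ v$ contains this lattice with index prime to $p$. Hence all values of $q$ on $\Pi$ are divisible by $p$.

By the surjectivity of the period map \cite{Huy}, we may assume ${\rm Pic}(X)=\Pi$. Then $X$ is projective, and its nef cone is spanned by two rational isotropic rays. They define Lagrangian fibrations by \cite{EM,OA2}, with base $\PP^n$ by \cite{OA1,Liu1,Liu2}. The class $\ell+\ell'$ lies in the interior of the nef cone, so $(f,f')$ is finite.
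\end{proof}

\section{Tori with small intersection number}

We now prove Theorem \ref{thm:main1}. The first assertion and (i) follow from the two previous sections. For (ii) and (iii) we determine the singular fibres in codimension one and their monodromy.

\subsection{}\label{sec:RR}
A Lagrangian torus in a hyperk\"ahler manifold is a fibre of a holomorphic Lagrangian fibration, and its small deformations are the nearby fibres. This is due to Greb--Lehn--Rollenske \cite{GLR}, Hwang--Weiss \cite{HW}, and Matsushita \cite{Mat4}. Let $f$ and $f'$ be the fibrations given by $T$ and $T'$. As $(T.T')\neq0$, the pull-backs of ample classes from the two bases are not proportional. So $X$ is projective, both bases are $\PP^n$, and we are in the situation of Theorem \ref{thm:main2} with $[T]=\ell^n$ and $[T']=\ell'^n$.

By Riemann--Roch on a smooth fibre of $f$, the bundle $E=f_*\ell'$ has rank $(T.T')/n!<2(n+1)$. It splits with $h_0=n+1$, and its Hilbert polynomial $\Rr_X(2k\,q(\ell,\ell'))$ is symmetric by Lemma \ref{lem:sym}. For $n\geq3$, Proposition \ref{prop:moment} now shows
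\begin{equation}\label{eqn:triv}
f_*\ell'\cong\ko^{\oplus(n+1)}\quad\text{and}\quad (T.T')=(n+1)!.
\end{equation}
For $n=2$ and $(T.T')=6$ the same holds, simply because ${\rm rk}(E)=h_0$.

\begin{cor}\label{cor:RR}
The form $q$ is even, $q(\ell,\ell')=1$, and $\Rr_X(2x)=(n+1)\binom{x+n}n$.
\end{cor}

\begin{proof}
Put $m=q(\ell,\ell')$. By (\ref{eqn:triv}), $\Rr_X(2mx)=(n+1)\binom{x+n}n$. For $\gamma\in H^2(X,\ZZ)$ and $x=q(\gamma)/2m$, this number is the index of a twisted Dirac operator and hence an integer. If a prime $p$ divided the denominator of $x$, its $p$-adic valuation would be at most $v_p(n+1)-n$, which is negative for $n\geq2$. So $q/m$ is an even integral form. As $q$ is primitive, $m=1$.
\end{proof}

This proves (i).

\subsection{}
Assertion (iii) only depends on the deformation class of $X$. The same is true for (ii), since the group of automorphisms acting trivially on $H^2(X,\ZZ)$ is a deformation invariant \cite[Thm.\ 2.1]{HT}.

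The line bundles $\ell$ and $\ell'$ have no higher cohomology. Their sections therefore extend to every small deformation of $(X,\ell,\ell')$, and so do the two fibrations. Passing to a very general such deformation, we assume from now on that $X$ has Picard number two. Then $\ell+\ell'$ is ample, and $f'$ is finite on every fibre of $f$.

Let $X_b$ be the fibre of $f$ over a general point of a divisorial component of the discriminant. As the Picard number is two, $X_b$ is reduced and of type ${\rm I}_k$, II, III, or IV, see \cite[Cor.\ 1.2]{KOS} and also \cite[Lem.\ 2.2]{FWZ2}. We need the following description of these fibres from \cite{HO,Kim}.
\begin{itemize}
\item The singular locus of $X_b$ is a disjoint union of abelian varieties of dimension $n-1$. Along each of them, $X_b$ is locally a product with the singularity of the corresponding Kodaira curve.
\item The normalization of an irreducible component of $X_b$ is a $\PP^1$-bundle over an abelian variety. The preimage of the singular locus consists of two disjoint sections in type ${\rm I}_k$ and of one section in the other types.
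\item In type II, the images of the rulings are cuspidal rational curves.
\end{itemize}
The Hamiltonian flows of functions on the base act transitively on each of these sections. Hence their normal bundles are numerically trivial.

The degree count in the next proof is similar to the one in \cite[Lem.\ 4.6]{FWZ1}. The additional input is a lower bound provided by the second fibration.

\begin{lem}\label{lem:fibre}
The fibre $X_b$ is of type ${\rm I}_1$, and its singular locus $A$ satisfies $\chi(A,\ell')=n+1$.
\end{lem}

\begin{proof}
Let $Y\subset X_b$ be an irreducible component with normalization $\tilde Y$. Choose one of the above sections $\tilde A_Y\subset\tilde Y$, and write $\pi\colon\tilde Y\to\tilde A_Y$ for the ruling. Let $A_Y\subset X_b$ be the image of $\tilde A_Y$, let $m_Y$ be the degree of $\tilde A_Y\to A_Y$, and let $d_Y\geq1$ be the degree of $\ell'$ on the fibres of $\pi$. Numerically, $\ell'|_{\tilde Y}\equiv d_Y\tilde A_Y+\pi^*(\ell'|_{\tilde A_Y})$ and $\tilde A_Y^2\equiv0$. Hence
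$$(\ell'^n.Y)=n\,d_Y\,(\ell'^{n-1}.\tilde A_Y)=n!\,d_Y\,m_Y\,\chi(A_Y,\ell').$$
On the abelian variety $A_Y$ of dimension $n-1$, the line bundle $\ell'$ is ample and globally generated, so $\chi(A_Y,\ell')=h^0(A_Y,\ell')\geq n$. Summing over all components and using (\ref{eqn:triv}), we find
$$n+1=\sum_Yd_Y\,m_Y\,\chi(A_Y,\ell')\ \geq\ n\sum_Yd_Y\,m_Y.$$
As $n\geq2$, there is just one component, $d_Y=m_Y=1$, and $\chi(A_Y,\ell')=n+1$.

In types III and IV the fibre has at least two branches along its singular locus, whereas a single section with $m_Y=1$ accounts for only one. In type II, the map $f'$ would send a cuspidal curve finitely and birationally onto a line, which is absurd. This leaves ${\rm I}_1$.
\end{proof}

Let $U\subset\PP^n$ be the set of regular values of $f$ and let $F$ be a smooth fibre. Put $V=H_1(F,\ZZ)$ and view $\theta=\ell'|_F$ as an alternating form on $V$, with dual lattice $V^\sharp\subset V_\QQ$. The group $K=V^\sharp/V$ has order $(n+1)^2$ and consists of the translations of $F$ that preserve $\ell'|_F$.

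\begin{cor}\label{cor:K}
The monodromy action of $\pi_1(U)$ on $K$ is trivial.
\end{cor}

\begin{proof}
The group $\pi_1(U)$ is generated by meridians of the discriminant, so it suffices to treat the local monodromy $\rho$ around a fibre $X_b$ as above. Take $F$ close to $X_b$. The specialization map $F\to X_b$ collapses a circle bundle $H\to A$. Let $\delta\in V$ be the class of the circle and let $\eta\in H^1(F,\ZZ)$ be Poincar\'e dual to the real hypersurface $H$. The Picard--Lefschetz formula reads $\rho(v)=v\pm\eta(v)\,\delta$, and $\rho\neq{\rm id}$ since the degeneration has toric rank one. As $\rho$ preserves $\theta$, one has $\theta(\delta,\,\cdot\,)=e\,\eta$ for some $e\in\QQ$.

Pick $\eta'\in H^1(F,\QQ)$ with $\eta'(\delta)=1$. Contracting the identity $\eta'\wedge\theta^n=0$ with $\delta$ gives $\theta^n=n\,e\,\eta'\wedge\eta\wedge\theta^{n-1}$. The class $\theta|_H$ is pulled back from $A$, so
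$$(n+1)!=\int_F\theta^n=\pm n\,e\int_H\eta'\wedge\theta^{n-1}=\pm n\,e\,(\ell'^{n-1}.A)=\pm e\,(n+1)!$$
by Lemma \ref{lem:fibre}. Thus $e=\pm1$, and $\rho(v)-v=\pm\theta(\delta,v)\,\delta$ lies in $V$ for all $v\in V^\sharp$.
\end{proof}

\subsection{}
By Corollary \ref{cor:K}, the group $K$ acts on $f^{-1}(U)$ by translations in the fibres. Exchanging the roles of $f$ and $f'$ yields a second group $K'$ of order $(n+1)^2$. The next result proves (ii).

\begin{prop}\label{prop:group}
These actions extend to a faithful action of $G=K\times K'$ on $X$, which is trivial on $H^2(X,\ZZ)$.
\end{prop}

\begin{proof}
An element $g\in K$ is a birational automorphism of $X$, so it induces a Hodge isometry of $H^2(X,\ZZ)$. It fixes $\ell$ and hence also $\ell'$, the only isotropic class in ${\rm Pic}(X)$ that pairs to one with $\ell$. Since it fixes the ample class $\ell+\ell'$, it is biregular.

Let $\sigma$ be the symplectic form and write $g^*\sigma=c\,\sigma$. If $u$ is a local coordinate on $U$, the Hamiltonian vector field $\xi$ of $f^*u$ is tangent to the fibres and thus invariant under $g$. Pulling back $\iota_\xi\sigma=f^*du$ by $g$ shows $c=1$. So $g$ acts trivially on the transcendental lattice as well as on ${\rm Pic}(X)$, and therefore on $H^2(X,\ZZ)$. The same arguments apply to $K'$.

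By (\ref{eqn:triv}), restriction is an isomorphism $H^0(X,\ell')\cong H^0(F,\ell'|_F)$. Consequently, $K$ acts on the base of $f'$ through the standard representation of the theta group of $\ell'|_F$. This projective action is faithful, because the Weil pairing on $K$ is nondegenerate \cite[\S23]{Mumford}. On the other hand, $K'$ acts trivially on the base of $f'$. Hence $K\cap K'=\{1\}$.

Every element of $K'$ permutes the fibres of $f$ and preserves $\ell'$, so it normalizes $K$. Likewise, $K$ normalizes $K'$. Thus all commutators lie in $K\cap K'$ and are trivial.
\end{proof}

\subsection{}
It remains to relate $G$ to the form $q$. For this we use commutator pairings of theta groups, which were studied for the known deformation types by O'Grady \cite{OG}. Let $\Lambda\subset H^2(X,\ZZ)$ be the orthogonal complement of the hyperbolic plane $\ZZ\ell\oplus\ZZ\ell'$. Denote by $w$ and $w'$ the Weil pairings on $K$ and $K'$, with values in $\QQ/\ZZ$.

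\begin{prop}\label{prop:clifford}
There is a homomorphism $\Lambda\to{\rm Hom}(K',K)$, $\tau\mapsto\psi_\tau$, such that
$$\psi_\tau^*w=-\tfrac12\,q(\tau)\,w'.$$
\end{prop}

\begin{proof}
Fix a $G$-invariant K\"ahler metric. As $X$ is simply connected, every $\gamma\in H^2(X,\ZZ)$ is the class of a Hermitian line bundle $L_\gamma$ with a connection of harmonic curvature, unique up to isomorphism. The lifts of elements of $G$ to $L_\gamma$ that preserve metric and connection form a central extension of $G$ by ${\rm U}(1)$. Its commutator is an alternating pairing $e_\gamma\colon G\times G\to\QQ/\ZZ$, which is additive in $\gamma$.

For $\gamma=\ell'$ these lifts are holomorphic and determined by their action on $H^0(X,\ell')$, on which the lifts of $K'$ act by scalars. Hence $e_{\ell'}=w\oplus0$ and, similarly, $e_\ell=0\oplus w'$.

A class $\tau\in\Lambda$ restricts to zero on $F$, for the kernel of $H^2(X,\ZZ)\to H^2(F,\ZZ)$ is $\ell^\perp$, by the Fujiki relation and the Hodge index theorem on $F$. So the curvature of $L_\tau|_F$ is exact and, by averaging, has a $K$-invariant primitive. The connection on $L_\tau|_F$ thus differs from a flat one by a $K$-invariant one-form. Lifts of translations to a flat line bundle commute. Therefore $e_\tau$ vanishes on $K\times K$ and, for the same reason, on $K'\times K'$. Define $\psi_\tau$ by $e_\tau(k',k)=w(\psi_\tau k',k)$.

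Now put $x=q(\tau)/2\in\ZZ$ and $\gamma=\ell'+\tau-x\ell$, so that $q(\gamma)=0$. Then
$$e_\gamma(k_1+k_1',\,k_2+k_2')=w(k_1+\psi_\tau k_1',\,k_2+\psi_\tau k_2')-(\psi_\tau^*w+x\,w')(k_1',k_2').$$
As $w$ is nondegenerate, the radical of $e_\gamma$ has index $(n+1)^2s^2$ in $G$, where $s^2$ is the index of the radical of $\psi_\tau^*w+x\,w'$ in $K'$. All irreducible representations of the central extension on which ${\rm U}(1)$ acts with weight one then have dimension $(n+1)s$. The index of the Dirac operator twisted by $L_\gamma$ is a virtual representation of this kind, and its dimension is $\Rr_X(0)=n+1$. Hence $s=1$, which is the assertion.
\end{proof}

Suppose $p$ divides $n+1$ exactly once. Then the $p$-parts of $K$ and $K'$ are symplectic planes over $\ZZ/p\ZZ$, and in symplectic bases Proposition \ref{prop:clifford} reads $\frac12q(\tau)\equiv-\det(\psi_\tau)$ modulo $p$. So, modulo $p$, the form $q|_\Lambda$ is pulled back from the space of $2\times2$ matrices and has rank at most four. Adding the plane $\ZZ\ell\oplus\ZZ\ell'$ gives (iii), and Theorem \ref{thm:main1} is proved.\qed

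\begin{remark}\label{rem:examples}
Let $X$ be the generalized Kummer variety of dimension $2n$ of a product $E\times E'$ of elliptic curves. The two projections induce Lagrangian fibrations. An intersection point of two general fibres is a matching of $n+1$ points of $E$ with $n+1$ points of $E'$, so $(T.T')=(n+1)!$.

Next, let $X=S^{[n]}$ for a K3 surface $S$ that is a double cover of $\PP^1\times\PP^1$. The two elliptic pencils give tori with $(T.T')=2^n\,n!$, and (i) fails for $n\geq2$. For $n=3$ this number is $48=2\cdot4!$, so the hypothesis of Theorem \ref{thm:main1} cannot be relaxed to a weak inequality. For $n=2$ it is $8<2\cdot3!$, so the gap does not extend to fourfolds.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AV1} E.\ Amerik, M.\ Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int.\ Math.\ Res.\ Not.\ (2015).

\bibitem{AV2} E.\ Amerik, M.\ Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int.\ Math.\ Res.\ Not.\ (2020).

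\bibitem{DHMV} O.\ Debarre, D.\ Huybrechts, E.\ Macr\`i, C.\ Voisin, \emph{Computing Riemann--Roch polynomials and classifying hyper-K\"ahler fourfolds}, J.\ Amer.\ Math.\ Soc.\ 37 (2024).

\bibitem{DJ} O.\ Debarre, C.\ Jiang, \emph{Numerical invariants of hyper-K\"ahler manifolds}, preprint.

\bibitem{EM} P.\ Engel, M.\ Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem{FWZ1} J.\ Fu, S.\ Wang, Z.\ Zheng, \emph{Hyperk\"ahler sixfolds with $b_2=23$ are of $K3^{[3]}$ type}, arXiv:2612.20921.

\bibitem{FWZ2} J.\ Fu, S.\ Wang, Z.\ Zheng, \emph{The second Betti number of hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

\bibitem{GLR} D.\ Greb, C.\ Lehn, S.\ Rollenske, \emph{Lagrangian fibrations on hyperk\"ahler manifolds -- on a question of Beauville}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 46 (2013).

\bibitem{HT} B.\ Hassett, Y.\ Tschinkel, \emph{Hodge theory and Lagrangian planes on generalized Kummer fourfolds}, Mosc.\ Math.\ J.\ 13 (2013).

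\bibitem{Horrocks} G.\ Horrocks, \emph{Vector bundles on the punctured spectrum of a local ring}, Proc.\ London Math.\ Soc.\ 14 (1964).

\bibitem{Huy} D.\ Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent.\ Math.\ 135 (1999); erratum, ibid.\ 152 (2003).

\bibitem{HX} D.\ Huybrechts, C.\ Xu, \emph{Lagrangian fibrations of hyperk\"ahler fourfolds}, J.\ Inst.\ Math.\ Jussieu 21 (2022).

\bibitem{Hwang} J.-M.\ Hwang, \emph{Base manifolds for fibrations of projective irreducible symplectic manifolds}, Invent.\ Math.\ 174 (2008).

\bibitem{HO} J.-M.\ Hwang, K.\ Oguiso, \emph{Characteristic foliation on the discriminant hypersurface of a holomorphic Lagrangian fibration}, Amer.\ J.\ Math.\ 131 (2009).

\bibitem{HW} J.-M.\ Hwang, R.\ Weiss, \emph{Webs of Lagrangian tori in projective symplectic manifolds}, Invent.\ Math.\ 192 (2013).

\bibitem{Kim} Y.-J.\ Kim, \emph{Kodaira-type classification of singular fibers of some minimal abelian fibrations}, arXiv:2603.02347.

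\bibitem{KOS} Y.-J.\ Kim, K.\ Oguiso, E.\ Shinder, \emph{Obstructions for codimension one multiple fibers of Lagrangian and Calabi--Yau fibrations}, arXiv:2608.10102.

\bibitem{Liu1} Z.\ Liu, \emph{Smoothness criterion for Fano orbifolds and bases of Lagrangian fibrations}, arXiv:2610.20496.

\bibitem{Liu2} Z.\ Liu, \emph{Local structure of finite morphisms from smooth varieties}, arXiv:2612.27890.

\bibitem{Mat2} D.\ Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math.\ Res.\ Lett.\ 7 (2000).

\bibitem{Mat3} D.\ Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer.\ J.\ Math.\ 127 (2005).

\bibitem{Mat4} D.\ Matsushita, \emph{On almost holomorphic Lagrangian fibrations}, Math.\ Ann.\ 358 (2014).

\bibitem{Mumford} D.\ Mumford, \emph{Abelian varieties}, Oxford University Press (1970).

\bibitem{NW} M.\ Nieper-Wi{\ss}kirchen, \emph{Hirzebruch--Riemann--Roch formulae on irreducible symplectic K\"ahler manifolds}, J.\ Algebraic Geom.\ 12 (2003).

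\bibitem{OG} K.\ O'Grady, \emph{Theta groups and projective models of hyperk\"ahler varieties}, preprint (2022).

\bibitem{OA1} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint (2026), github.com/openai/math.

\bibitem{OA2} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint (2026), github.com/openai/math.

\bibitem{RO} \'A.\ D.\ R\'ios Ortiz, \emph{Riemann--Roch polynomials of the known hyperk\"ahler manifolds}, Bull.\ Soc.\ Math.\ France 152 (2024).

\bibitem{Sawon} J.\ Sawon, \emph{Abelian fibred holomorphic symplectic manifolds}, Turkish J.\ Math.\ 27 (2003).

\end{thebibliography}

\end{document}
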